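# Exact Rates and Limit Laws for Convex Stochastic Approximation with Discontinuous Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit distribution of the iterates of stochastic subgradient, projection and proximal algorithms on convex problems. No Hessian, active manifold or strict complementarity is assumed. The correct normalization is the shape of the sublevel set of the objective at height equal to the step size. It splits the error into blocks with widely separated time scales. The sharpest block converges to a Markov chain, and each slower block to a stochastic differential inclusion whose drift is an average over the faster blocks. Applications include power-law limits for semialgebraic problems, a Gibbs law under isotropic noise for every convex objective differentiable at its minimizer, and the Lasso without strict complementarity. An example shows that the graphical derivative of the drift does not determine the limit.

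## 1. Introduction

How fast does a stochastic approximation algorithm converge, and with what limit law, when its drift is discontinuous at the root? We study this question for
$$X_{n+1}=\operatorname{prox}_{a_nr}\big(X_n-a_n[g(X_n)+\xi_{n+1}]\big),\qquad g(x)\in\partial f(x),\tag{1.1}$$
which minimizes a convex function $\varphi=f+r$. The choice $r=0$ gives the stochastic subgradient method, and an indicator function gives the projection algorithm.

Two examples show what must be handled. For the sign-error filter, $f(x)=\mathbb E|y-\phi^\top x|$ may be quadratic, flatter or sharper at the minimizer $x^*$, depending on the error distribution. For the Lasso, some coordinates sit at a kink, some are smooth, and those violating strict complementarity meet a one-sided wall.

Nguyen and Yin [12] proposed that $(X_n-x^*)/\sqrt{a_n}$ be described by a stochastic differential inclusion built from a set-valued derivative of the drift. Their theorem assumes that the drift is single-valued at $x^*$, and that the derivative of its set-valued part is positively homogeneous and uniformly bounded. That derivative must then vanish, so a drift that jumps at the root is left open. We show that in general both the scale $\sqrt{a_n}$ and the derivative have to be replaced.

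The results are as follows. Let $\Lambda_n$ be a linear map whose inverse makes $\{\varphi\le\min\varphi+a_n\}$ round. Along subsequences, the rescaled objective has a limit $F$, and the axes of $\Lambda_n$ fall into groups of lengths $a_n=\ell_0\ll\ell_1\ll\dots\ll\ell_p$. Theorem 3.2 states that $\Lambda_n^{-1}(X_n-x^*)$ converges to a nondegenerate law
$$\pi(du)=\mu_p(du^p)\,\mu_{p-1}(du^{p-1}\mid u^p)\cdots\mu_0(du^0\mid u^1,\dots,u^p).$$
Here $\mu_0$ is the invariant law of a Markov chain, and the other $\mu_k$ are invariant laws of stochastic differential inclusions. The theorem applies whenever $f$ is differentiable at the single point $x^*$, with no smoothness of $r$ or of the constraint set. It also applies to explicit steps across a kink of $f$, under a condition on $F$. For semialgebraic problems no subsequence is needed.

The main difficulty is uniqueness. The averaged drifts need not be gradients, and they can be singular at the boundary of an arbitrary convex set. The key observation is that, for proximal steps, averaging preserves monotonicity.

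**Remark 1 (labels).** (M) defines multiscale arrays, and (I) and (E) are their implicit and explicit types. (A) contains the assumptions on (1.1), and (S) describes the scaling.

**Related works and contributions.**

- Gaussian limits for smooth problems are classical [11]. Kersting [9] obtained non-Gaussian limits in dimension one. Pflug [13] studied small constant steps, and Buche and Kushner [3] obtained reflected diffusion limits for constrained algorithms.
- Duchi and Ruan [6] and Davis, Drusvyatskiy and Jiang [5] proved asymptotic normality of averaged iterates in the presence of an active manifold. We treat the last iterate, in every direction, without such a manifold.
- Non-Gaussian limits at flat minima were predicted in [4, 19]. The closest result is that of Zhang, Mao and Mukherjee [21]. They treat $C^2$ objectives with one flatness exponent, or coordinate-separable ones, and they allow Markovian noise. We allow nonsmoothness, constraints, coupled directions of different orders, and infinite-order flatness. Non-Gaussian limits at scale $\sqrt a$ for nonsmooth contractions appear in [22].
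- Several tools are borrowed: exponential drift bounds [8], occupation-measure averaging [10], Minty's device and the compactness arguments for multivalued equations [2], and coupling by change of drift [20]. Nested equilibria of multiscale Langevin systems appear in [1]. The monotonicity in Part 3 below is a nonreversible relative of Prékopa's theorem [14].

**Outline of the paper.** Section 2 proves convergence of multiscale arrays, and Section 3 deduces the rates for (1.1). Section 4 gives applications, and Section 5 states what remains open. Background is collected in Appendix A.

## 2. Convergence

**Notation.** Split $u\in\mathbb R^d$ into blocks $u^0,\dots,u^p$ of dimensions $d_0\ge0$ and $d_1,\dots,d_p\ge1$. Symbols such as $u^{>k}$ denote groups of blocks.

Fix a closed convex $F\ge0$ with $F(0)=0$ and $D=\operatorname{int}\operatorname{dom}F\ne\emptyset$. Let $D_k$ be the projection of $D$ on the blocks $\ge k$, so that $D_{p+1}$ is a point. Fix a centered law $\nu$ whose covariance is nonsingular, with diagonal blocks $\Sigma_k$. If $d_0>0$, we assume that $\nu$ has an a.e. positive density.

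We write $\mathbb E_m$ for expectation given $\mathcal F_m$. Limits are taken as $j\to\infty$, and the index $j$ is mostly suppressed.

**(M)** An *array* is a sequence, indexed by $j$, of processes satisfying
$$U^k_{m+1}=U^k_m-\varepsilon_k^2G^k_m-\varepsilon_k\xi^k_{m+1},\qquad 0\le k\le p,\tag{2.1}$$
$$\theta_mF_j(y)\ge\theta_mF_j(U_{m+1})+\langle G_m,y-U_{m+1}\rangle-\eta_m\quad\text{for all }y,\tag{2.2}$$
where $U_{m+1},G_m,\xi_{m+1}$ are $\mathcal F_{m+1}$-measurable. For constants $\kappa,C>0$ and numbers $\delta_j\to0$, we require:

1. $F_j$ is closed and convex, $F_j(0)=0\le F_j$, $F_j(u)\ge\kappa|u|-C$, and $F_j$ epi-converges to $F$.
2. $\varepsilon_0=1$, $0\le\varepsilon_{k+1}\le\delta_j\varepsilon_k$, and $\varepsilon_{p+1}=0$. The $\theta_m\in[\frac14,4]$ are deterministic, with $|\theta_m-1|\le\delta_j$.
3. $\mathbb E_m\xi_{m+1}=0$ and $\mathbb E_me^{\kappa|\xi_{m+1}|}\le C$. The conditional law of $\xi_{m+1}$ is within $\delta_j$ of $\nu$ in the bounded Lipschitz metric.
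4. $0\le\eta_m\le C(1+|\xi_{m+1}|)$.

We consider two types of arrays.

**(I)** $\eta_m\le\delta_j(1+|G_m|+|G_{m+1}|)(1+|\xi_{m+1}|)$.

**(E)** $G_m\in\theta_m\partial F_j(U_m)$ is $\mathcal F_m$-measurable, and every subgradient $w$ of $F_j$ satisfies $\varepsilon_k|w^k|\le C$ for all $k$. Moreover,
$$F\text{ is finite,}\quad\text{or}\quad p=1\text{ and }|\nabla F(u)|\le C(1+|u|)^q\text{ a.e. on }D\text{ for some }q.\tag{2.3}$$

Given an array and $v\in D_k$, we define the array *frozen at $v$*. Set $\varepsilon_i=0$ and $U^i_m=v^i$ for $i\ge k$, and keep $F_j$, $\theta_m$ and the noise. Move the remaining blocks by exact proximal steps ($\eta_m=0$) in type (I), and by subgradient steps in type (E). The full subgradient $G_m$ exists because $v$ is interior to the projection of $\operatorname{dom}F_j$ for large $j$.

Given kernels $\mu_k$, put $\pi_0=\mu_0$ and $\pi_k(dz,dy\mid u)=\mu_k(dy\mid u)\,\pi_{k-1}(dz\mid y,u)$, and write $\pi=\pi_p$. Finally, let $\|u\|_k^2=\sum_{i\le k}(\varepsilon_k/\varepsilon_i)^2|u^i|^2$.

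**Theorem 2.1.** *For each type there are kernels $\mu_k(\cdot\mid u)$, $u\in D_{k+1}$, depending only on $F$, $\nu$ and the blocks, with the following properties.*

**(a)** *$\mu_0(\cdot\mid u)$ is the unique invariant law of the following chain, driven by i.i.d. noise of law $\nu$:*
$$z_{m+1}=\operatorname{prox}_{F(\cdot,u)}(z_m-\xi^0_{m+1})\ \text{ in (I)},\qquad z_{m+1}=z_m-\nabla_zF(z_m,u)-\xi^0_{m+1}\ \text{ in (E)}.\tag{2.4}$$

**(b)** *For $k\ge1$, $\mu_k(\cdot\mid u)$ is absolutely continuous and is the unique invariant law of*
$$dY\in-B_k(Y,u)\,dt+\Sigma_k^{1/2}dW.\tag{2.5}$$
*In type (I), $B_k(\cdot,u)$ is maximal monotone, and $B_1=\partial_yF$ if $d_0=0$. In type (E), and in type (I) when $F\in C^1(\mathbb R^d)$, one can take $B_k=b_k+\mathcal N$. Here $\mathcal N$ is the normal cone to the closure of $\{y:(y,u)\in D_k\}$, and*
$$b_k(y,u)=\int\nabla_yF(z,y,u)\,\pi_{k-1}(dz\mid y,u).$$

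**(c)** *Let $U_0$ be deterministic, let $u\in D_{k+1}$, and let the integers $N$ satisfy*
$$U_0^{>k}\to u,\quad N\varepsilon_k^2\to\infty,\quad N\varepsilon_{k+1}^2\to0,\quad\|U_0\|_k^2=o(N\varepsilon_k^2).\tag{2.6}$$
*Then $U_N\Rightarrow\pi_k(\cdot\mid u)\otimes\delta_u$. For $k\ge1$, the process $t\mapsto U^k_{N+\lfloor t/\varepsilon_k^2\rfloor}$ converges weakly to the stationary solution of (2.5).*

**(d)** *In type (I), $\pi(F)=\lim_{\lambda\to0}\pi(F^\lambda)$, where $F^\lambda$ is the Moreau envelope of $F$.*

*Proof.* We use induction on $k$. Statement (c) at level $k$ has two consequences that will be used at the next level.

First, $u\mapsto\pi_k(\cdot\mid u)$ is weakly continuous. To see this, apply (c) to a diagonal sequence of arrays frozen at points $u_i\to u$.

Second, conditioning on $\mathcal F_m$ and shifting time gives an array with the same constants. Let $n\varepsilon_k^2\to\infty$ and $n\varepsilon_{k+1}^2\to0$. Arguing by contradiction along subsequences, we get, for bounded continuous $\psi$,
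$$\mathbb E_m\psi(U_{m+n})-\int\psi(z,U_m^{>k})\,\pi_k(dz\mid U_m^{>k})\to0.\tag{2.7}$$
This holds uniformly in $m$, and uniformly on events where $U_m^{>k}$ lies in a fixed compact subset of $D_{k+1}$ and $\|U_m\|_k^2\le o(n\varepsilon_k^2)$.

**Part 1: Moment bounds and equicontinuity.** Write $\varepsilon=\varepsilon_k$. Fix a *center* $c\in D$ with $c^{>k}=u$, and fix $\rho>0$ such that the closed ball of radius $2\rho$ about $c$ lies in $D$. The $F_j$ are eventually uniformly bounded on this ball. Put
$$Z_m=\big((\varepsilon/\varepsilon_i)(U^i_m-c^i)\big)_{i\le k},\qquad\Gamma_m=\langle G_m^{\le k},U^{\le k}_{m+1}-c^{\le k}\rangle.$$
Let $\tau$ be the first $m$ with $|(U_m^i-\varepsilon_i\xi^i_{m+1})_{i>k}-u|>\rho$.

For $m<\tau$, (2.1) gives $\langle G^{>k}_m,U^{>k}_{m+1}-u\rangle\le\rho|G_m|$. Expand a square in (2.1), and take $y=c+2\rho G_m/|G_m|$ in (2.2). This yields
$$\begin{aligned}&|Z_{m+1}|^2+2\varepsilon^2\Gamma_m\le|Z_m-\varepsilon\xi^{\le k}_{m+1}|^2,\\&\Gamma_m\ge\rho|G_m|+\tfrac14F_j(U_{m+1})-C(1+|\xi_{m+1}|).\end{aligned}\tag{2.8}$$
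In the estimates below, replace $Z_{m+1},\Gamma_m,G_m,F_j(U_{m+1})$ by $0$ for $m\ge\tau$. Then (2.8) holds for all $m$.

Let $\omega_m^2=1+|Z_m|^2$ and $s_m^2=1+|Z_m-\varepsilon\xi_{m+1}^{\le k}|^2+C\varepsilon^2(1+|\xi_{m+1}|)$. Since $F_j(U_{m+1})\ge\kappa\omega_{m+1}-C$, (2.8) gives $\omega_{m+1}\le s_m-\kappa\varepsilon^2/4$. Moreover,
$$|s_m-\omega_m|\le C\varepsilon(1+|\xi_{m+1}|),\qquad\mathbb E_ms_m\le\omega_m+C\varepsilon^2/\omega_m.$$
A second-order expansion of the exponential gives $\beta,\beta'>0$ with $\mathbb E_me^{\beta\omega_{m+1}}\le(1-\beta'\varepsilon^2)e^{\beta\omega_m}+C\varepsilon^2$. Hence
$$\mathbb Ee^{\beta|Z_m|}\le C+Ce^{\beta|Z_0|-\beta'\varepsilon^2m}.\tag{2.9}$$
Summing (2.8) gives
$$|Z_{m_2}|^2+\varepsilon^2\sum_{m_1\le m<m_2}\big(2\rho|G_m|+\tfrac12F_j(U_{m+1})\big)\le|Z_{m_1}|^2+R_{m_2}-R_{m_1},\tag{2.10}$$
where $R_{m+1}-R_m=-2\varepsilon\langle Z_m,\xi^{\le k}_{m+1}\rangle+C\varepsilon^2(1+|\xi_{m+1}|^2)$.

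By (2.6) and (2.10), $\mathbb E\sum_{m<2N}|G_m|=O(N)$. Since $N\varepsilon_{k+1}^2\to0$, (2.1) and Doob's inequality show that $\mathbb P(\tau\le2N)\to0$ and that $\max_{m\le2N}|U_m^{>k}-u|\to0$ in probability. The replacement after $\tau$ is therefore harmless.

Put $m(t)=N+\lfloor t/\varepsilon^2\rfloor$, and call $\{m(t):|t|\le T\}$ a *window*. By (2.9), $\mathbb Ee^{\beta|Z_m|}\le C$ on every window for large $j$, with $C$ independent of $T$. Burkholder's inequality and (2.10) give, with the maximum and sum over the window,
$$\mathbb E\Big[\max|Z_m|^2+\varepsilon^2\sum\big(|G_m|+F_j(U_{m+1})\big)\Big]^2\le C_T.\tag{2.11}$$

Now let $k\ge1$. The processes $R_{m(\cdot)}-R_N$ are C-tight, that is, tight with continuous limits. Fix $\alpha>0$, and work on the event that the bracket in (2.11) is at most $M$. Choose finitely many centers whose $k$th blocks are $\alpha$-dense in
$$\{y:(y,u)\in D_k,\ |y-c^k|\le\sqrt M+1\}.$$

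Every time interval of length $h$ contains an index $m$ with $F_j(U_m)\le2M/h$. For large $j$, epi-convergence places such a $U_m$ within $\alpha$ of a point of $\operatorname{dom}F$ whose blocks $>k$ equal $u$. So $|Z_m|\le3\alpha$ for one of the centers.

Choose $h$, after the centers, so small that with high probability each corresponding $R$ oscillates by at most $\alpha^2$ on intervals of length $2h$. By (2.10), $|Z|\le4\alpha$ for that center during the next $2h$ units of time. Hence $U^k_{m(\cdot)}$ is C-tight, and
$$\max_{\text{window}}\ \sum_{i<k}(\varepsilon/\varepsilon_i)|U^i_m|\to0\quad\text{in probability}.\tag{2.12}$$
Using (2.10) again, the partial sums of $\varepsilon^2|G_m|$ are C-tight as well.

Along a subsequence, $U^k_{m(\cdot)}$ and the partial sums of $\varepsilon^2G^{\ge k}_m$ converge jointly to continuous processes $Y$ and $K$. By the martingale central limit theorem,
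$$dY=-dK^k+\Sigma_k^{1/2}dW,$$
where $W$ is a Brownian motion in the filtration of $(Y,K,W)$. The variation of $K$ is integrable on bounded intervals, $(Y_t,u)\in\overline{D_k}$, and $\sup_t\mathbb Ee^{\beta|Y_t|}<\infty$. By Lemma A.2, $Y$ spends no time in Lebesgue null sets. In particular, $(Y_t,u)\in D_k$ for a.e. $t$.

**Part 2: The discrete block.** Let $k=0$. By (2.11), $(U^0_{N+i},G_{N+i},\xi_{N+i})_{i\in\mathbb Z}$ is tight. In any limit $(z_i,G_i,\xi_i)$, the variable $\xi_{i+1}$ has law $\nu$ and is independent of the past, and $z_{i+1}=z_i-G_i^0-\xi^0_{i+1}$.

In type (I), $\eta_{N+i}\to0$ in probability, so $G_i\in\partial F(z_{i+1},u)$. In type (E), $G_i\in\partial F(z_i,u)$ belongs to the past. Then every $z_i$ has a density, and $G_i^0=\nabla_zF(z_i,u)$ almost surely.

In both cases $(z_i)$ solves (2.4) on $\mathbb Z$ with tight marginals. Lemma A.3 gives (a) and (c) at level $0$. If $d_0=0$, the chain is trivial.

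**Part 3: Characterization of the limit in type (I).** Starting from $A_0=\partial F$, we construct maximal monotone operators $A_k$ on the blocks $\ge k$. They depend only on $F$ and $\nu$, and satisfy $D_k\subset\operatorname{dom}A_k\subset\overline{D_k}$. We also prove that every limit from Part 1 satisfies
$$dK\in A_k(Y,u)\,dt\tag{2.13}$$
in the sense of Appendix A. It follows that $Y$ solves (2.5) with $B_k(y,u)=\{w^k:w\in A_k(y,u)\}$, which is maximal monotone in $y$.

*Construction of $A_k$.* Suppose that level $i=k-1$ has been treated, and let $v\in D_k$. If $i\ge1$, let $\mathcal A(v)$ be the set of all vectors
$$\mathbb E[K^{\ge k}(1)-K^{\ge k}(0)].$$
Here $K$ has integrable variation, $dK\in A_i(Y,v)dt$, and $dY=-dK^i+\Sigma_i^{1/2}dW$ is a stationary solution at level $i$. If $i=0$, use instead the vectors $\mathbb EG^{\ge1}$, where $G\in\partial F(z_1,v)$ is integrable and $z_1=z_0-\xi^0-G^0$ is a stationary step of (2.4).

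Consider an array frozen at $v$ that satisfies (2.6) at level $i$, and put $l=\lceil\varepsilon_i^{-2}\rceil$. By the induction hypothesis and the uniform integrability in (2.11),
$$\text{every limit point of }\ \mathbb E\,l^{-1}\sum_{N\le m<N+l}G_m^{\ge k}\ \text{ lies in }\mathcal A(v).\tag{2.14}$$
In particular, $\mathcal A(v)\ne\emptyset$.

The map $\mathcal A$ is monotone. Take $w\in\mathcal A(v)$ and $w'\in\mathcal A(v')$, and run the two level-$i$ equations with the same noise. The pair is Feller, so Cesàro averaging gives a coupling of $\mu_i(\cdot\mid v)$ and $\mu_i(\cdot\mid v')$ that is invariant after one unit of time. Start from this coupling. Each path is a function of its initial value and the noise, so $K$ and $K'$ can be realized on the same space through their conditional laws.

For $i\ge1$, monotonicity of $A_i$ gives
$$\langle w-w',v-v'\rangle\ge-\mathbb E\int_0^1\langle dK^i-dK'^i,Y-Y'\rangle=\tfrac12\mathbb E\big(|Y_1-Y_1'|^2-|Y_0-Y_0'|^2\big)=0.$$
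For $i=0$, put $\Delta_m=z_m-z_m'$. The same argument gives the lower bound
$$\mathbb E\langle\Delta_1-\Delta_0,\Delta_1\rangle\ge\tfrac12\mathbb E(|\Delta_1|^2-|\Delta_0|^2)=0.$$

Let $A_k$ be a fixed maximal monotone extension of $\mathcal A$, plus the normal cone to $\overline{D_k}$. It is maximal monotone and contains $\mathcal A$ on $D_k$. If $d_0=0$, then $A_1=\partial F$.

*Proof of (2.13).* Take $v\in D_k$ with $A_k(v)=\{w\}$; almost every $v$ has this property. Fix $s<t$. At time $m(s)$, start the array $(\tilde U,\tilde G)$ frozen at $v$ from a fixed point of $D$, with the same noise as $U$. Put $\Delta=U-\tilde U$.

By (2.2), $\langle G_m-\tilde G_m,\Delta_{m+1}\rangle\ge-\eta_m$. In a block $b<k$ the noise cancels, so
$$\langle G^b_m-\tilde G^b_m,\Delta^b_{m+1}\rangle\le\frac{|\Delta^b_m|^2-|\Delta^b_{m+1}|^2}{2\varepsilon_b^2}.$$
Summing over $m(s)\le m<m(t)$, we obtain
$$\varepsilon^2\sum\langle G_m^{\ge k}-\tilde G_m^{\ge k},U_{m+1}^{\ge k}-v\rangle\ge-\varepsilon^2\sum\eta_m-\frac12\sum_{b<k}\frac{\varepsilon^2}{\varepsilon_b^2}|\Delta^b_{m(s)}|^2.\tag{2.15}$$
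The last term tends to $0$ in probability by (2.12). So does $\varepsilon^2\sum\eta_m$: use (I) and (2.11) when $|\xi_{m+1}|\le M$, use (M)(4) otherwise, and let $M\to\infty$.

Next, cut time into stretches of length $l$, and let $J_q$ be the average of $\tilde G_m^{\ge k}$ over the $q$th stretch. Part 1 at level $k-1$ shows that $\|\tilde U_m\|_{k-1}$ is tight, uniformly in $m$. It also bounds the second moments of the averages of $|\tilde G_m|$ over the stretches.

Choose $n\to\infty$ with $nl\varepsilon^2\to0$. Apply (2.14) conditionally, as in (2.7). The conditional mean of $J_q$, given the past $n$ stretches earlier, tends to $w$ in $L^1$, uniformly in $q\ge n$. The differences between the $J_q$ and these conditional means are orthogonal at lags greater than $n$. There are of order $1/(l\varepsilon^2)\gg n$ stretches.

Hence the partial sums of $\varepsilon^2\tilde G_m^{\ge k}$ converge in probability to the linear path with slope $w$, and their variations are tight. Since $U^{\ge k}_{m(\cdot)}$ is C-tight, we may pass to the limit in (2.15):
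$$\int_s^t\langle dK-w\,dt',(Y,u)-v\rangle\ge0.$$
This holds simultaneously for rational $s<t$ and for a countable dense set of $v$. Lemma A.1 gives (2.13).

**Part 4: Characterization of the limit by averaged gradients.** Consider type (E), or type (I) with $F\in C^1(\mathbb R^d)$. Choose $n$ with $n\varepsilon_{k-1}^2\to\infty$ and $n\varepsilon^2\to0$.

Recall (2.11) and the fact that $(Y_t,u)\in D_k$ for a.e. $t$. They show that (2.7) at level $k-1$ applies at all but an arbitrarily small expected fraction of the indices in a window. The bounded variables $\psi(U_m)-\mathbb E_{m-n}\psi(U_m)$ are orthogonal at lags of $n$ or more. Therefore the occupation measure of $(t,U_{m(t)})$ converges, jointly with $Y$, to
$$dt\ \pi_{k-1}(dz\mid Y_t,u)\,\delta_{(Y_t,u)}.$$

Add $G_m$ as a further coordinate, paired with $U_{m+1}$ in type (I). Every limit measure is carried by the graph of $\partial F$. In type (E), $\pi_{k-1}$ is absolutely continuous and $Y$ spends no time in null sets. So $F(\cdot,u)$ is differentiable almost everywhere for the limit measure.

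In both cases, then, $G^k=\nabla_yF$ almost everywhere. Thus $dK^k=b_k(Y,u)dt$ on every time interval on which $G_m^k$ is uniformly integrable with respect to the occupation measure.

*Suppose that $F$ is finite.* For any $M$, taking $y=c+(M+\rho)G_m/|G_m|$ in (2.2) gives
$$M|G_m|\le\Gamma_m+\eta_m+C_M.$$
By (2.8), the window average of $\mathbb E|\Gamma_m|$ is bounded independently of $M$. This proves uniform integrability.

Next apply (2.10) at level $k-1$ to an array frozen at $(y,u)$. The time average of $\mathbb E|G_m|$ is bounded, locally uniformly in $y$. By Fatou's lemma, so is $\int\operatorname{dist}(0,\partial F)\,d\pi_{k-1}(\cdot\mid y,u)$. Hence $b_k(\cdot,u)$ is defined a.e. and locally bounded, and $Y$ solves (2.5).

*Suppose that the second alternative in (2.3) holds,* so that $k=p=1$. The $F_j$ are uniformly Lipschitz in $u^0$. Hence $|G^1_m|\le C(1+|U^0_m|)$ while $U^1_m$ stays in a small ball inside $D_1$.

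Apply (2.9) at level $0$ from time $m(s)$, when $|U^0|=o_P(1/\varepsilon)$ by (2.12). After $1/\varepsilon$ further steps, which are negligible by C-tightness, $U^0_m$ has bounded exponential moments until $U^1$ leaves the ball. So $dK=b_1(Y)dt$ on $\{t:Y_t\in D_1\}$.

For the chain (2.4), we have
$$\langle\nabla_zF(z,y),z\rangle\ge\kappa|z|-C-F(0,y),$$
and $F(0,y)$ is bounded on bounded subsets of $D_1$. The computation giving (2.9) therefore bounds an exponential moment of $\mu_0(\cdot\mid y)$ uniformly on such subsets. By (2.3), $b_1$ is bounded on them too.

Finally, by (2.12), the limit of (2.10) gives
$$|Y_t-c^1|^2-|Y_s-c^1|^2\le2\int_s^t\langle Y-c^1,\Sigma_1^{1/2}dW\rangle+C_c(t-s).$$
Itô's formula gives $\langle dK,Y-c^1\rangle\ge-C_c\,dt$ for each center $c$. The times spent on $\partial D_1$ form a null set, so on them $dK$ is singular and normal to $\overline{D_1}$. Thus $Y$ solves (2.5).

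**Part 5: Completion of the induction.** In every case $Y$ solves (2.5) on $\mathbb R$ with tight marginals. By Lemma A.3, it is the stationary solution and the invariant law $\mu_k(\cdot\mid u)$ is unique. By Lemma A.2, this law is absolutely continuous.

Put $h=(\varepsilon_k/\varepsilon_{k-1})^{1/2}$. By (2.11), there is a deterministic $n\in[h\varepsilon^{-2},2h\varepsilon^{-2}]$ with $F_j(U_{N-n})=O_P(1/h)$. Then
$$\|U_{N-n}\|_{k-1}^2=O_P(h^{-2}),\qquad n\varepsilon_{k-1}^2\ge h^{-3},\qquad n\varepsilon^2\to0.$$
By C-tightness, $U^{\ge k}_{N-n}\Rightarrow\mu_k(\cdot\mid u)\otimes\delta_u$, and this law is carried by $D_k$. Now (2.7) at level $k-1$ gives (c).

For (d), take for each $\lambda$ an array with $F_j=F^\lambda$, $\eta_m=0$ and i.i.d. noise. A sufficiently late diagonal sequence is an array of type (I) with limit $F$. Applying (c) to it proves (d). ∎

## 3. Rates of Convergence

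Write $S(a)=\{x:\varphi(x)\le\min\varphi+a\}$.

**(A)**

1. $f:\mathbb R^d\to\mathbb R$ and $r$ are convex, and $H=\operatorname{dom}r$ is closed with nonempty interior. On $H$, the Borel selection $g$ is bounded by $L$ and $r$ is $L$-Lipschitz. The function $\varphi=f+r$ has a unique minimizer $x^*$, and $X_1\in H$ is fixed.
2. Given the past, $\xi_{n+1}$ has law $\nu_{X_n}$. The laws $\nu_x$ are centered and have a uniformly bounded exponential moment. As $x\to x^*$, they converge weakly to a law $\nu_*$ with nonsingular covariance.
3. $a_n=a_1n^{-\gamma}$ with $0<\gamma<1$, and $\operatorname{diam}S(a_n)=o(\sqrt n\,a_n)$.

Condition (3) gives the slowest direction time to equilibrate. It always holds for $\gamma\le1/2$. Under quadratic growth it holds for every $\gamma<1$.

**(S)** Along a sequence of indices $n$, there are orthogonal matrices $Q_n\to Q$, blocks, and scales $a_n=\ell_0\ll\ell_1\ll\dots\ll\ell_p$ with the following property. For $\Lambda_n=Q_n\operatorname{diag}(\ell_kI_{d_k})$, the functions
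$$F_n(u)=\frac{\varphi(x^*+\Lambda_nu)-\varphi(x^*)}{a_n}$$
epi-converge to a function $F$ with bounded sublevel sets and $\operatorname{int}\operatorname{dom}F\neq\emptyset$.

By convexity, (S) implies $F_n(u)\ge\kappa|u|-1$ for large $n$, and $\ell_p\asymp\operatorname{diam}S(a_n)$. The next result shows that (S) places no restriction on $\varphi$.

**Proposition 3.1.** *Under (A)(1), every sequence of step sizes tending to $0$ has a subsequence satisfying (S).*

*Proof.* By John's theorem, there are a centered ellipsoid $\mathcal E_a$ and a point $c_a$ with
$$c_a+\mathcal E_a\subset S(a)-x^*\subset c_a+d\,\mathcal E_a.$$
The middle set contains $0$, so it lies in $2d\,\mathcal E_a$. It also contains $a(S(1)-x^*)$ for $a\le1$, so every semiaxis of $\mathcal E_a$ is at least a constant times $a$.

Pass to a subsequence along which the principal frames converge, as do all ratios among the semiaxes and $a$. Group the semiaxes of the same order. Then $\{F_n\le1\}$ lies in a fixed ball and contains a ball of fixed radius. Any epi-convergent subsequence satisfies (S). ∎

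**Theorem 3.2.** *Assume (A) and (S). If $d_0>0$, assume that $\nu_*$ has an a.e. positive density. Suppose that one of the following holds:*

- *(a) $f$ is differentiable at $x^*$;*
- *(b) $r=0$ near $x^*$, and $d_0=0$;*
- *(c) $r=0$ near $x^*$, and $F$ satisfies (2.3).*

*Then*
$$\Lambda_n^{-1}(X_n-x^*)\Rightarrow\pi.$$
*Here $\pi$ is the law of Theorem 2.1 for $F$ and the image $\nu$ of $\nu_*$ under $Q^\top$. It is of type (I) in cases (a) and (b), and of type (E) in case (c). It is not carried by any hyperplane, so the normalization is exact in every direction.*

*If $p\ge1$, the last block of $t\mapsto\Lambda_n^{-1}(X_{n+\lfloor t\ell_p^2/a_n^2\rfloor}-x^*)$ converges weakly to the stationary solution of (2.5) with $k=p$.*

*The same conclusions hold, without (A)(3), for stationary versions of (1.1) with constant step $a\to0$.*

*Proof.* Take $x^*=0$ and $\varphi(0)=0$. Write $X_{m+1}=X_m-a_m(h_m+\xi_{m+1})$, where $h_m\in g(X_m)+\partial r(X_{m+1})$. By (A)(1),
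$$|X_{m+1}-X_m|\le a_m(2L+|\xi_{m+1}|).$$
The vector $h_m$ is a subgradient of $\varphi$ at $X_{m+1}$ up to the additive error
$$a_m\,|g(X_{m+1})-g(X_m)|\,(2L+|\xi_{m+1}|).\tag{3.1}$$
Consequently,
$$\mathbb E_m\big[|X_{m+1}|^2+2a_m\varphi(X_{m+1})\big]\le|X_m|^2+Ca_m^2.\tag{3.2}$$

**Part 1: A preliminary rate.** We find $m_0\in[n/4,n/2]$ with $|X_{m_0}|=O_P(\sqrt n\,a_n)$.

If $\gamma\le1/2$, summing (3.2) gives $\mathbb E|X_n|^2\le Cna_n^2\log n$. It then gives an $m_0$ in this range with $\mathbb E\varphi(X_{m_0})\le Ca_n\log n$. Hence $\mathbb E|X_{m_0}|\le C\le C'\sqrt n\,a_n$.

If $\gamma>1/2$, then $X_n\to0$ almost surely by (3.2) and the Robbins–Siegmund lemma [16]. Condition (A)(3) implies $\varphi(x)\ge\kappa|x|^q$ for $|x|\le1$, where $q=2\gamma/(2\gamma-1)>2$. Let
$$e_n=\mathbb E\big[|X_n|^2;\ \max_{n_0\le m\le n}|X_m|\le1\big].$$
By (3.2) and Jensen's inequality, $e_{n+1}+2\kappa a_ne_{n+1}^{q/2}\le e_n+Ca_n^2$. Since $q>2$, induction gives $e_n\le Mn^{1-2\gamma}$ for $M$ large. Letting $n_0\to\infty$ proves the claim.

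**Part 2: Reduction to an array.** Set
$$U_m=\Lambda_n^{-1}X_m,\quad\varepsilon_k=a_n/\ell_k,\quad\theta_m=a_m/a_n,\quad G_m=\theta_m\Lambda_n^\top h_m/a_n,$$
and take $\theta_mQ_n^\top\xi_{m+1}$ as the noise. Then (2.1), (2.2) and (M)(4) hold, and $\|U_m\|_p=|X_m|/\ell_p$.

The proof of (2.9) did not use convergence of $\theta_m$ or of the noise law, so it applies from time $m_0$ with $k=p$. By (A)(3), $\sqrt n\,\varepsilon_p\to\infty$. Therefore
$$\|U_{m_0}\|_p=O_P(\sqrt n\,\varepsilon_p)=o_P(n\varepsilon_p^2),$$
and $\|U_{n-N}\|_p$ is tight for any choice of $N\le n/4$.

Choose $N=o(n)$ with $N\varepsilon_p^2\to\infty$ and $Na_n^2\to0$. This is possible because $\ell_p\to0$. By (3.2) and the maximal inequality, with probability tending to one $X_m$ stays in a shrinking ball about $0$ for $|m-n|\le N$.

Modify the process at its first exit from this ball, and after time $n+N$. In case (a), replace the exiting step and all later steps by exact proximal steps for $\varphi$. In cases (b) and (c), use subgradient steps for $\tilde f=\inf_y\{f(y)+L|\cdot-y|\}$. This function agrees with $\varphi$ near $0$, and its rescalings have the same limit $F$. After the exiting step use i.i.d. noise of law $\nu_*$, and after time $n+N$ hold the step size fixed. The result is an array.

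In case (a), $g$ is continuous at $0$, so (3.1) gives (I). In case (b), $|g(X_m)|\le C\varepsilon_1|G_m|$, so (3.1) again gives (I). In case (c), the array is of type (E). Theorem 2.1(c), applied with $k=p$ conditionally at time $n-N$, proves both convergence statements.

For a stationary process with constant step, let $m\to\infty$ in (2.9), conditionally on $U_0$. This gives tightness of $\|U_0\|_p$, and the rest of the argument is unchanged.

**Part 3: Nondegeneracy.** The kernels $\mu_k$ with $k\ge1$ are absolutely continuous, and so is $\mu_0$ in type (E). In type (I), the support of $\mu_0(\cdot\mid u)$ contains the range of $\operatorname{prox}_{F(\cdot,u)}$, which has nonempty interior. Given a nonzero linear functional, condition on the blocks slower than the fastest block it involves. Its conditional law is not a point mass. ∎

## 4. Applications

### 4.1 Semialgebraic problems

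**Corollary 4.1.** *Let $\varphi$ be semialgebraic and satisfy (A)(1). Then (S) holds along the whole sequence, with a fixed $Q_n=Q$ and $\ell_k=a_n^{\alpha_k}$ for rational numbers $1=\alpha_0>\dots>\alpha_p>0$. Condition (A)(3) reads $\gamma(1-\alpha_p)<1/2$. Under the hypotheses of Theorem 3.2,*
$$\big(a_n^{-\alpha_k}[Q^\top(X_n-x^*)]^k\big)_{0\le k\le p}\Rightarrow\pi.$$

Fixed adapted coordinates for smooth convex functions of finite type go back to Schulz [18].

*Proof.* The John ellipsoid is semialgebraic in $a$. By Puiseux expansion and definable choice [7], its semiaxes are of order $a^{\alpha_k}$, and it has a principal frame $Q_a\to Q$. Put $P_a=\operatorname{diag}(a^{\alpha_k}I_{d_k})$ and $\Lambda_a=Q_aP_a$.

By convexity, $S(a/2)-x^*\subset S(a)-x^*\subset2(S(a/2)-x^*)$. So $\Lambda_{a/2}^{-1}\Lambda_a$ and its inverse are bounded. The $(i,k)$ block of the orthogonal matrix $O_a=Q_{a/2}^\top Q_a$ is therefore $O(a^{|\alpha_i-\alpha_k|})$, and its diagonal blocks have norm at most $1$. Hence, for some $\delta>0$,
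$$\|P_a^{-1}O_{2^{-s}a}^{\pm1}P_a\|\le1+C2^{-s\delta},\qquad s=0,1,\dots.$$
Multiplying over $s$ shows that $P_a^{-1}Q^\top Q_aP_a$ and its inverse are bounded. We may thus replace $Q_a$ by $Q$.

The rescaled functions are semialgebraic in $a$, so they converge pointwise in $[0,\infty]$. Any two epi-limits agree on a dense set, and hence coincide. ∎

### 4.2 The Gibbs law and sign algorithms

**Corollary 4.2.** *Assume (A). Suppose that $r=0$ near $x^*$, that $f$ is differentiable at $x^*$, and that $\nu_*$ has covariance $\sigma^2I$. Then*
$$\sup_{\mathcal C\text{ convex}}\left|\mathbb P(X_n\in\mathcal C)-\frac{\int_{\mathcal C}e^{-2\varphi(x)/(\sigma^2a_n)}dx}{\int e^{-2\varphi(x)/(\sigma^2a_n)}dx}\right|\to0.$$

*Proof.* It suffices to argue along a subsequence satisfying (S). Since $\nabla f(x^*)=0$, the set $S(a)$ contains a ball of radius $\gg a$, so $d_0=0$.

For the envelope $F^\lambda$, suppose that $\pi_{k-1}(\cdot\mid y,u)$ has density proportional to $e^{-2F^\lambda/\sigma^2}$. Then
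$$b_k(y,u)=-\frac{\sigma^2}2\nabla_y\log\int e^{-2F^\lambda(z,y,u)/\sigma^2}dz,$$
so $\pi_k$ has the same form. By induction and Theorem 2.1(d), $\pi$ has density proportional to $e^{-2F/\sigma^2}$.

The rescaled Gibbs measures converge to $\pi$ by dominated convergence. Weak convergence to an absolutely continuous law is uniform over convex sets [15], and convex sets are preserved by $\Lambda_n$. ∎

For example, consider the sign-error filter
$$X_{n+1}=X_n+a_n\phi_n\operatorname{sign}(y_n-\phi_n^\top X_n)$$
with i.i.d. integrable data. Assume that $\phi$ has an exponential moment, $\mathbb E\phi\phi^\top$ is nonsingular, $x^*$ is unique, and $\mathbb P(y=\phi^\top x^*)=0$. Then (A)(1), (A)(2) and case (a) hold, with no density assumption on the errors. Corollary 4.2 applies when $\mathbb E\phi\phi^\top=\sigma^2I$.

### 4.3 Lasso algorithms

Let $(\phi,y)$ be a nondegenerate Gaussian vector, and let $\lambda>0$. We minimize
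$$q(x)+\lambda|x|_1,\qquad q(x)=\tfrac12\mathbb E(y-\phi^\top x)^2,$$
over a box containing the unconstrained minimizer $x^*$ in its interior. One sample is used per step. The penalty may be placed in $f$, as in [12], or in $r$, which gives soft thresholding.

Put $v=\nabla q(x^*)$. Block $0$ consists of the coordinates with $x_i^*=0$ and $|v_i|<\lambda$, and block $1$ of all the others. Let $M$ be the block-$1$ part of $\mathbb E\phi\phi^\top$, and let
$$\mathcal C=\{u^1:\ v_iu_i\le0\text{ whenever }x_i^*=0\text{ and }|v_i|=\lambda\}.$$
Then (S) holds with $\ell_1=\sqrt{a_n}$ and
$$F(u)=\sum_{i\in\text{block }0}(\lambda|u_i|+v_iu_i)+\tfrac12(u^1)^\top Mu^1\quad\text{for }u^1\in\mathcal C,$$
with $F=+\infty$ otherwise.

The noise is subexponential and has a positive density. The explicit algorithm falls under case (c), and soft thresholding under case (a). Since $F$ and its envelopes are separable across the blocks, for every $\gamma\in(0,1)$,
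$$\Big(\frac{X_n^0}{a_n},\ \frac{X_n^1-x^{*1}}{\sqrt{a_n}}\Big)\Rightarrow(z,Y),\qquad z\text{ and }Y\text{ independent}.$$
The law of $z$ is invariant for $z\mapsto z-\lambda\operatorname{sign}z-v^0-\xi^0$ in the explicit case. For soft thresholding, it is invariant for $z\mapsto\operatorname{prox}_{\lambda|\cdot|_1}(z-v^0-\xi^0)$. In both cases $Y$ has the invariant law of
$$dY\in-\big(MY+\mathcal N_{\mathcal C}(Y)\big)dt+\Sigma_1^{1/2}dW.$$

### 4.4 The derivative of the drift does not determine the limit

On a square centered at $0$, with standard Gaussian noise, compare
$$f_1(x)=|x_1|+x_2^2,\qquad f_2(x)=\max\{|x_1|,x_2^2\}.$$
For both, $f_i(tu)/t^2$ epi-converges as $t\downarrow0$ to the function equal to $u_2^2$ on $\{u_1=0\}$ and to $+\infty$ elsewhere. By Attouch's theorem, $\partial f_1$ and $\partial f_2$ have the same graphical derivative at $(0,0)$.

Case (c) applies with scales $(a_n,\sqrt{a_n})$ and $F=f_i$. For $f_1$ we get $b_1(y)=2y$, so $X_{n,2}/\sqrt{a_n}\Rightarrow N(0,1/4)$. For $f_2$,
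$$b_1(y)=2y\,\mu_0(\{|z|<y^2\}\mid y)=O(|y|^3),$$
because $\mu_0$ has density at most $(2\pi)^{-1/2}$. The limit density is proportional to $\exp(-2\int_0^yb_1)=1-O(y^4)$, so it is not Gaussian. The chattering at scale $a_n$ changes the limit at scale $\sqrt{a_n}$.

## 5. Concluding Remarks

For convex problems, the sublevel sets give the rate of convergence and successive averaging gives the limit law. Stochastic differential inclusions do describe the limit, as envisaged in [12], but their drifts are averages over faster motions.

Theorem 3.2 does not cover every case. Explicit steps remain open when $d_0>0$ and (2.3) fails, or when $f$ and $r$ are both nonsmooth at $x^*$. Our monotonicity argument does not apply there. We have also not treated steps $a_n=a_1/n$, Markovian noise, or noise laws that are discontinuous at $x^*$ or lack a density when $d_0>0$. The last restriction excludes support vector machines on finite data sets.

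## Appendix A. Mathematical Preparation

### A.1 Epi-convergence and monotone operators

We use the following facts from [17, Chapters 7 and 12].

- Closed convex functions with $F_j(0)=0\le F_j$ have an epi-convergent subsequence. Under epi-convergence, $\liminf F_j(u_j)\ge F(u)$ whenever $u_j\to u$. Limits of approximate subgradients with vanishing error are subgradients, and the graphs of $\partial F_j$ converge to that of $\partial F$ (Attouch's theorem).
- If $\operatorname{int}\operatorname{dom}F\ne\emptyset$, the convergence is locally uniform off the boundary of $\operatorname{dom}F$.
- A maximal monotone operator has a closed graph. It is locally bounded and a.e. single-valued in the interior of its domain.
- A sum of two maximal monotone operators is maximal if the interior of one domain meets the other domain. Hence $y\mapsto\{w^k:w\in A(y,u)\}$ is maximal monotone when the slice meets $\operatorname{int}\operatorname{dom}A$.

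Let $A$ be maximal monotone with $\mathcal D=\operatorname{int}\operatorname{dom}A\neq\emptyset$. Let $x(t)\in\overline{\mathcal D}$ be continuous, and let $K$ be continuous with finite variation. We write $dK\in A(x)dt$ if $\dot K(t)\in A(x(t))$ a.e. and the singular part of $dK$ is normal to $\overline{\mathcal D}$ at $x(t)$. Two such pairs satisfy $\langle dK-dK',x-x'\rangle\ge0$.

**Lemma A.1.** *Suppose that $\langle dK-w\,dt,x-v\rangle\ge0$ for a countable set of pairs $w\in A(v)$ whose points $v$ are dense in $\mathcal D$. Then $dK\in A(x)dt$.*

*Proof.* The singular part is normal by density. For a.e. $t$, the vector $\zeta=\dot K(t)$ satisfies $\langle\zeta-w,x-v\rangle\ge0$ for all these pairs. By local boundedness, every $v\in\mathcal D$ has some $w\in A(v)$ with this property.

Let $w'\in A(v')$, and fix $c\in\mathcal D$ and $w_c\in A(c)$. Put $\bar v=(x+v')/2$ and $v=\bar v+s(c-\bar v)$ with $0<s<1$. Adding $\langle w-w',v-v'\rangle\ge0$ gives
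$$\langle\zeta,x-v\rangle-\langle w',v-v'\rangle\ge-2s\langle w,c-\bar v\rangle\ge-2s\langle w_c,c-\bar v\rangle.$$
As $s\to0$, we get $\langle\zeta-w',x-v'\rangle\ge0$. By maximality, $\zeta\in A(x)$. ∎

### A.2 Stochastic differential inclusions

Let $\Sigma$ be nonsingular, and consider
$$dY\in-(A(Y)+b(Y))dt+\Sigma^{1/2}dW.\tag{A.1}$$
For Lipschitz $b$, Cépa [2] proved that there is a unique strong solution from every point of $\overline{\mathcal D}$, also for degenerate noise. When $b=0$, the distance between two solutions with the same noise is nonincreasing. For Borel $b$ that is bounded on bounded sets, Girsanov's theorem gives uniqueness in law up to explosion. It thus defines a possibly defective transition function.

**Lemma A.2.** *If $dY=-dK+\Sigma^{1/2}dW$, where $K$ is continuous and adapted with integrable variation, then $Y$ spends no time in Lebesgue null sets.*

*Proof.* Let $\chi$ be the expected occupation measure over a bounded interval. Itô's formula shows that
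$$\Big(1-\tfrac12\sum\Sigma_{il}\partial_i\partial_l\Big)\chi=\chi_0+\operatorname{div}\chi_1$$
for finite measures $\chi_0,\chi_1$. The fundamental solution of this operator and its gradient are integrable. Hence $\chi\in L^1$. ∎

**Lemma A.3.** *Let $P_t$ be the transition function of (A.1) or of either chain in (2.4). Let $(m_t)$ be a tight family of probability laws, indexed by all real or all integer times, with $m_sP_{t-s}=m_t$. Then $m_t$ is constant and is the unique invariant probability law.*

*Proof.* We first show that for each compact set $\mathcal C$ there are $T,\alpha>0$ such that $P_T(x,\cdot)\wedge P_T(x',\cdot)$ has mass at least $\alpha$ for all $x,x'\in\mathcal C$. For the chains, this follows from positivity of the noise density and continuity of translation in $L^1$.

For (A.1) with $b=0$, use the same noise for both solutions and add the drift $\lambda(t)(Y-Y')$ to $Y'$. Take $\lambda=2^{i+1}T^{-1}\log2$ on $[T-2^{-i}T,\,T-2^{-i-1}T)$. The distance is at least halved on each interval, so the paths meet by time $T$. The added drift is at most $2|x-x'|/T$. By Girsanov's theorem and Pinsker's inequality, the total variation distance is at most $C|x-x'|/\sqrt T$. Choose $T$ so that this is at most $1/4$.

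With probability at least $7/8$, paths from $\mathcal C$ stay in a fixed ball up to time $T$. With probability at least $7/8$, the Girsanov density for $b$, truncated outside that ball, is at least some $\alpha_0>0$. So $\alpha=\alpha_0/4$ works for general $b$.

Now take two families as in the statement, and let $\delta(t)$ be the mass of $(m_t-m_t')^+$. This function is nonincreasing. Suppose that $\delta(t_0)>0$, and choose $\mathcal C$ carrying all but $\delta(t_0)/2$ of every $m_t$ and $m'_t$. Then
$$\delta(t+T)\le\delta(t)-\alpha\,\delta(t_0)/2\qquad\text{for all }t\le t_0,$$
which is impossible because $\delta\le1$. So the family is unique. Time shifts of it, and invariant laws, also give such families, and the lemma follows. ∎
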